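\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\gl}{\mathfrak{gl}}
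\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\delbar}{\bar\partial}
\newcommand{\wh}{\widehat}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}

\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Global Kuranishi charts for open stable maps]{Global Kuranishi charts for open stable maps:\\ a short construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

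\begin{abstract}
We give a short proof of the theorem of Hirschi and Hugtenburg that moduli spaces of stable maps of any genus with Lagrangian boundary admit global Kuranishi charts, including its assertions on uniqueness, orientations and cobordisms. Our obstruction bundle is trivial, and the gluing analysis for all types of nodes rests on one estimate on the curves $zw=\tau$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Counts of pseudo-holomorphic curves with boundary underlie Lagrangian Floer theory and open Gromov--Witten theory. The moduli spaces involved are seldom cut out transversely, so one replaces them by finite-dimensional models. Local models were built for discs in \cite{FOOO} and in all genera in \cite{Liu20}. A global Kuranishi chart is a single model for the whole moduli space, which it presents as the zero set of one equivariant section modulo a compact Lie group. Abouzaid, McLean and Smith, \cite{AMS21}, obtained such charts for spheres by \emph{framing} a stable map, that is, by choosing a basis of sections of a positive line bundle on its domain; the use of such line bundles goes back to \cite{Sie96}. The method was extended to closed curves of any genus in \cite{AMS23,HS22} and to discs in \cite{Rab24}.

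Bordered curves of arbitrary topological type were treated by Hirschi and Hugtenburg in \cite{HH25}, which is the foundation of \cite{HH26a,HH26b}. Theirs is the only proof we know of in this generality. It is long, and several of its steps consist in adapting arguments from \cite{HS22,AMS23,Swa21,HWZ17}. This paper gives a proof that quotes neither a gluing theorem nor an earlier construction of Kuranishi charts.

\subsection{Main result}
Let $L$ be a closed embedded Lagrangian in a closed symplectic manifold $(X^{2n},\omega)$ and let $J$ be an $\omega$-tame almost complex structure. We consider stable $J$-holomorphic maps to $(X,L)$ of genus $g$ with $h$ ordered boundary circles, $k$ interior marked points and $\ell_i$ marked points on the $i$th circle. The symbol $\beta$ records the relative class of the map and the classes of its boundary circles. Write $\Mbar=\Mbar^{J,\beta}_{g,h;k,\ell}(X,L)$ for the moduli space and $\mu$ for the Maslov class.

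\begin{intthm}[{\cite[Theorem~A]{HH25}}]\label{thm:main}
Let $g,h,k,\ell_1,\dots,\ell_h\ge0$ and $\beta$ be arbitrary.
\begin{enumerate}[label=\alph*),leftmargin=20pt,ref=\alph*]
\item\label{main:chart} There is a rel--$C^\infty$ global Kuranishi chart $\cK_\alpha$ with corners for $\Mbar$, depending on an auxiliary datum $\alpha$. It has the expected virtual dimension
\[\mu(\beta)+(n-3)(2-2g-h)+2k+|\ell|,\]
and any two auxiliary data give equivalent charts.
\item\label{main:or} There is a canonical isomorphism between the orientation sheaves of $\cK_\alpha$ and of the virtual tangent bundle of $\Mbar$. The equivalences in \textup{(\ref{main:chart})} respect these isomorphisms.
\item\label{main:cob} Given a second $\omega$-tame structure $J'$, there are auxiliary data for $J$ and $J'$ whose charts are cobordant. The cobordism is oriented if the virtual tangent bundles are oriented continuously along a path from $J$ to $J'$.
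\end{enumerate}
\end{intthm}

\noindent
A relative spin structure on $L$ provides orientations as in (\ref{main:cob}), see \cite{CZ24}. Our proof departs from that of \cite{HH25} in three places.

First, a framing identifies a line bundle $\fL_u$ on the domain with $\cO(1)$. We regard the \emph{isomorphism} $\varphi$ between them as a second unknown, subject to a Cauchy--Riemann equation that is perturbed in the same way as the equation for the map $u$. The Picard group and the Hodge bundle then play no role, and the obstruction bundle is a fixed representation. One linear statement, Lemma~\ref{lem:framing}, yields the topology of the zero locus, the dimension, the orientation sheaf and uniqueness. Marked points and the case $h=0$ need no separate treatment.

Second, the group acting on framings has to be reduced to a compact one. In \cite{HH25} this uses a proper action on an infinite-dimensional space of maps, a covering by local stabilising divisors and a mollification of the resulting section. We need properness only on holomorphic maps, where it follows from Koebe's quarter theorem. The section is then an explicit integral.

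Third, we use no weighted norms, anti-gluing, scale calculus or representability criterion. Near any node, the double of the curve looks like $zw=\tau$, where the Cauchy transform gives an estimate that is uniform in $\tau$. The ordinary inverse function theorem and the Arzel\`a--Ascoli theorem do the rest.

\begin{remark}
Several ingredients are borrowed. The base space and the line bundle $\fL_u$ are essentially those of \cite{HH25}, following \cite{AMS23,HS22}. A matrix-valued obstruction section appears in \cite{AMS21}, fixed invariant perturbation spaces in \cite{AMS23}, and the comparison of two charts through a third in all of these papers. Averaging over a proper action is classical, \cite{Pal61}. The analysis is closest to Sikorav's gluing theorem for closed curves, \cite[\S3]{Sik03}. From there we take the norms, the splitting of the Cauchy transform, the uniform bounds on the nonlinear operator and the passage from $C^0$-small to $W^{1,p}$-small solutions. We add the boundary nodes and the rel--$C^\infty$ structure, whose coordinates are a variant of the point evaluations in \cite{Par16,Swa21}.
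\end{remark}

\noindent
Besides textbook analysis, we quote Gromov compactness, the doubling of holomorphic bundles and two facts of deformation theory; each is stated where it is used. As in \cite{HH25}, uniqueness means independence of the auxiliary datum. We do not compare our charts with theirs, and we do not discuss the further results of \cite{HH25} on smoothings, boundary strata and cubical cobordisms.

\section{Global Kuranishi charts from framed maps}

\noindent
We may assume that $\Mbar$ is nonempty. Throughout, $\chi:=2-2g-h$.

\subsection{Curves, charts and Cauchy--Riemann problems}

\subsubsection{Bordered curves}\label{sec:curves}
A \emph{bordered curve} $C$ is a marked nodal bordered Riemann surface of type $(g,h;k,\ell)$ as in \cite{Liu20}, with an ordering of the boundary circles of its smoothing. It is one half of its double $\wh C$, a nodal curve with $\chi(\cO_{\wh C})=\chi$ and an anti-holomorphic involution $\sigma$ fixing exactly $\partial C$. If $h=0$, then $\wh C=C\sqcup\overline C$. The marked points and their mirror images form a divisor $\Delta$ of degree $2k+|\ell|$. We write $K$ for the dualising sheaf of $\wh C$ and set $K^{\log}:=K(\Delta)$.

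Let $S$ be a manifold with corners. A \emph{family} $\cC\to S$ of bordered curves is given, locally on $S$, by a flat projective family $\wh\cC\to\wh S$ of marked nodal curves defined over $\bR$, with $\wh\cC$ and $\wh S$ smooth, an embedding of $S$ in the real locus of $\wh S$, and a continuous choice of halves and orderings. Near a node, $\wh\cC$ has the form $zw=\tau$ for a function $\tau$ on $\wh S$, the \emph{smoothing parameter}. At a real node we can arrange that $\tau\ge0$ on $S$ and that one of the following holds:
\begin{align*}
\text{(H)}\qquad&\sigma(z,w)=(\bar z,\bar w), &&\cC=\{\operatorname{Im}z\ge\operatorname{Im}w\};\\
\text{(E)}\qquad&\sigma(z,w)=(\bar w,\bar z), &&\cC=\{|z|\ge|w|\}.
\end{align*}
In case (E) a boundary circle collapses to the node, which counts as a point of $\partial C$.

If $b_\nu\to b$ in $S$, continuous maps $v_\nu$ on the fibres $C_{b_\nu}$ \emph{converge uniformly} to $v$ on $C_b$ if $v_\nu(z_\nu)\to v(z)$ whenever $z_\nu\to z$. This is Hausdorff convergence of the graphs, and all spaces of maps or sections in this section carry the resulting metrisable topology. A sequence converges in the Gromov topology of $\Mbar$ if and only if its domains can eventually be realised as converging fibres of a family in such a way that the maps converge uniformly. With this topology $\Mbar$ is first countable, compact and Hausdorff, \cite[Theorem~1.1]{Liu20}.

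\subsubsection{Global Kuranishi charts}
A \emph{rel--$C^\infty$ manifold} $\cT/S$, \cite{Swa21}, is a space over $S$ with charts in $S\times\bR^d$ whose transition maps have continuous derivatives of all orders in the $\bR^d$-directions. Rel--$C^\infty$ maps and bundles are defined likewise, and $T^v\cT$ is the vertical tangent bundle. By the inverse function theorem with parameters, a \emph{vertical submersion}, that is, a map over $S$ which is surjective on $T^v$, is locally a projection.

A \emph{rel--$C^\infty$ global Kuranishi chart} $\cK=(G,\cT/\cB,\cE,s)$ for $\Mbar$ consists of a compact Lie group $G$, a $G$-manifold with corners $\cB$, a rel--$C^\infty$ $G$-manifold $\cT/\cB$ with finite stabilisers, an equivariant rel--$C^\infty$ section $s$ of a $G$-vector bundle $\cE$, and a homeomorphism $s^{-1}(0)/G\cong\Mbar$. Its virtual dimension and orientation sheaf $\fo(\cK)$ are those of the virtual $G$-bundle
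\[T\cK:=T^v\cT+T\cB-\fg-\cE\]
on $s^{-1}(0)$. Orientation lines are graded and obey the Koszul sign rule. Two charts are \emph{equivalent}, \cite[\S2.5]{HH25}, if they are related by isomorphisms and the following moves.
\begin{enumerate}[label=\roman*),leftmargin=24pt]
\item \emph{Germ equivalence:} shrink $\cT$ to an invariant neighbourhood of $s^{-1}(0)$.
\item \emph{Stabilisation:} pass to the total space of a $G$-vector bundle $W\to\cT$, adding $W$ to $\cE$ and the tautological section to $s$.
\item \emph{Group enlargement:} pull back to a $G$-equivariant principal $G'$-bundle over $\cT$, with group $G\times G'$.
\item \emph{Base modification:} replace $\cB$ by $\cB'$ if $\cT\to\cB$ factors equivariantly as a vertical submersion $\cT\to\cB'$ followed by a smooth submersion $\cB'\to\cB$.
\end{enumerate}

\subsubsection{Cauchy--Riemann problems}
All equations in this paper are of the following kind.

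\begin{definition}\label{de:problem}
Let $\cC\to S$ be a family and let $\Lambda\to S$ be a submersion, so that locally $\Lambda=S\times\bR^m$. A \emph{Cauchy--Riemann problem over $S$ with parameters $\Lambda$} consists of
\begin{itemize}[leftmargin=20pt]
\item a fibre bundle $Y\to\cC\times_S\Lambda$ with a complex structure $J$ on $T^vY$,
\item a subbundle $Y_\bR$ over the boundary, whose fibres are totally real of half dimension,
\item a $T^vY$-valued one-form $\Theta$ on $Y$ that is the identity on $T^vY$.
\end{itemize}
Locally over $\Lambda$, these data are required to extend smoothly over $\wh\cC\times\bR^m$, respectively $\wh\cC^\sigma\times\bR^m$. A \emph{solution} is a pair $(\lambda,v)$, where $\lambda\in\Lambda$ and $v$ is a continuous section of $(Y,Y_\bR)$ over $(C_\lambda,\partial C_\lambda)$, smooth on the normalisation, with
\[(v^*\Theta)^{0,1}=0.\]
It is \emph{regular} if the linearisation $W^{1,4}\oplus\bR^m\to L^4$ of this equation is surjective; here the image of $\lambda$ in $S$ is held fixed. A \emph{moment} is a function of the form
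\[(\lambda,v)\longmapsto\int_{C_\lambda}f\circ v,\]
where $f\colon Y\to\bigwedge^2T^*\wh\cC$ is a smooth map over $\wh\cC$.
\end{definition}

\noindent
Small neighbourhoods of the nodes meet the fibres in uniformly small area. Hence moments are continuous, even on the space of all continuous sections. The next theorem is proved in Appendix~\ref{sec:gluing}.

\begin{theorem}\label{thm:gluing}
Regularity is an open condition on solutions. The space $\cR$ of regular solutions has a rel--$C^\infty$ structure over $S$, whose vertical tangent spaces are the kernels of the linearisations, such that
\begin{enumerate}[label=\arabic*),leftmargin=20pt,ref=\arabic*]
\item\label{gl:ev} the evaluation map $(\lambda,v,z)\mapsto v(z)\in Y$ is rel--$C^\infty$ on $\cR\times_S\cC/\cC$;
\item\label{gl:chart} near any point, finitely many moments form coordinates on the fibres of $\cR\to S$.
\end{enumerate}
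\end{theorem}

\begin{remark}\label{rem:moments}
By (\ref{gl:ev}), moments are rel--$C^\infty$, also jointly with any parameters on which $f$ depends smoothly. By (\ref{gl:chart}), a continuous map to $\cR/S$ is therefore rel--$C^\infty$ exactly if its compositions with all moments are. In particular the structure is unique. The inclusions, forgetful maps and group actions below pull moments back to moments, so they are rel--$C^\infty$.
\end{remark}

\subsection{Base space and framings}\label{sec:framings}

\subsubsection{Polarisations}
Among closed two-forms vanishing on $L$, those taming $J$ form an open set containing $\omega$. One of them therefore has a rational class in $H^2(X,L;\bR)$. A suitable multiple lifts to a class in $H^2(X,L;\bZ)$ that is at least $3$ on every nonconstant $J$-holomorphic curve, closed or with boundary on $L$. This is the relative Chern class of a complex line bundle $\cO_X(1)$ trivialised over $L$. We call such a bundle, together with an arbitrary connection, a \emph{polarisation}. One polarisation can be chosen for a compact family of almost complex structures.

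Given a smooth map $u\colon(C,\partial C)\to(X,L)$, set
\[\fL_u:=\bigl(K^{\log}\otimes u^*\cO_X(1)\bigr)^{\otimes6}.\]
The connection makes $\fL_u$ holomorphic, and the trivialisation gives it a real subbundle over $\partial C$. Such a pair doubles to a holomorphic bundle $\wh\fL_u$ on $\wh C$ with a real structure, and the kernel $H^0(\fL_u)$ and cokernel $H^1(\fL_u)$ of $\delbar$ with real boundary conditions are the real parts of $H^i(\wh C,\wh\fL_u)$, see \cite[\S3]{KL06}.

\begin{lemma}\label{lem:ample}
If $[C,u]\in\Mbar$, then $\wh\fL_u$ is very ample and $H^1(\fL_u)=0$.
\end{lemma}

\begin{proof}
We argue as in \cite[Theorem~1.2]{DM69}. The double $M$ of $K^{\log}\otimes u^*\cO_X(1)$ has positive degree on each component of $\wh C$: this is stability where $u$ is constant, and elsewhere $\deg K^{\log}\ge-2$. As $\deg K\le\deg M$, the bundle $K\otimes M^{-6}$ has degree at most $-5$ on each component. Let $\cI$ be $\cO_{\wh C}$ or the product of the ideal sheaves of two possibly equal points. By Serre duality, $H^1(\cI\otimes M^6)$ is dual to $\operatorname{Hom}(\cI,K\otimes M^{-6})$. On the normalisation, such a homomorphism is a section of $K\otimes M^{-6}$ with at most four poles, counted with multiplicity, so it vanishes. Thus $H^1(M^6)=0$, and the sections of $M^6$ separate points and tangent vectors.
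\end{proof}

\noindent
By Riemann--Roch, $N+1:=\dim H^0(\fL_u)$ is constant on $\Mbar$. Let $\cG:=\mathrm{GL}_{N+1}(\bR)$ and $G:=\mathrm O(N+1)$, with Lie algebras $\gl$ and $\fg$, and let $\Sym$ be the space of symmetric matrices.

\subsubsection{Base space}
We use two facts of deformation theory. A marked nodal curve has a smooth versal deformation in which the smoothing parameters are part of a coordinate system, \cite[\S1]{DM69}, \cite[Chapter~XI]{ACG}. For a flat projective family of nodal curves, the space of maps $\iota$ from its fibres to $\bC P^N$ is smooth over the base wherever $H^1(\iota^*T\bC P^N)=0$, with vertical tangent space $H^0(\iota^*T\bC P^N)$, \cite[\S II.1]{Kol96}.

Let $\wh\cB$ be the open part of the Hilbert scheme of nodal curves $\wh C\subset\bC P^N$ with $\chi(\cO_{\wh C})=\chi$ and $2k+|\ell|$ marked points on which $H^1(\wh C,\cO(1))=0$ and the coordinates form a basis of $H^0(\wh C,\cO(1))$. Its real structure is conjugation, combined with the exchange of the labels of mirror points. The Euler sequence gives $H^1(\wh C,T\bC P^N)=0$. Hence $\wh\cB$ is smooth and the smoothing parameters have independent differentials, so the universal curve $\wh\cC$ is smooth as well.

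The \emph{base space} $\cB$ is the set of bordered curves in $(\bC P^N,\bR P^N)$ whose doubles belong to $\wh\cB$. Given $C\in\cB$, the local models (H) and (E) show that a real curve near $\wh C$ has a half near $C$ precisely if $\tau\ge0$ for every real node of $\wh C$. These quadrants in the real locus of $\wh\cB$ make $\cB$ a manifold with corners. It carries a $\cG$-equivariant family $\cC\to\cB$, and there is an exact sequence
\begin{equation}\label{eq:def}
0\to\aut(C)\to H^0(T\bC P^N|_C)\to T_C\cB\to\Def(C)\to0,
\end{equation}
where $\aut(C)$ and $\Def(C)$ are the real infinitesimal automorphisms and deformations of $(\wh C,\Delta)$.

For any family over $S$, let $\Emb(S)$ be the space of pairs $(b,\iota)$, where $\iota$ is an isomorphism from the fibre over $b\in S$ onto a curve in $\cB$. By the second fact, $\Emb(S)\to S$ is a submersion. The natural map $\Emb(S)\to\cB$ is smooth, and the two families pulled back to $\Emb(S)$ agree.

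\subsubsection{Framed maps}
Let $Y\to\cC$ be the bundle whose fibre over $z$ consists of the pairs $(p,\varphi)$ with $p\in X$ and
\[0\ne\varphi\in\bigl(K^{\log}_z\otimes\cO_X(1)_p\bigr)^{\otimes6}\otimes\cO(-1)_z.\]
Let $Y_\bR$ be given by $p\in L$ and $\varphi$ real. Denote by $\cZ$ the space of triples $x=(b,u,\varphi)$, where $b\in\cB$ and $(u,\varphi)$ is a continuous section of $(Y,Y_\bR)$ over $C_b$ with $u$ of class $\beta$. The group $\cG$ acts continuously on $\cZ$. The space of \emph{framed maps} is the invariant subspace
\[Z:=\{(b,u,\varphi)\in\cZ\mid\delbar_Ju=0,\ \delbar\varphi=0\}.\]

Since $\cO(-1)\subset\bC^{N+1}$, we can view $\varphi$ either as an isomorphism $\cO(1)\to\fL_u$ or as a column of $N+1$ sections of $\fL_u$. For a framed map these sections form a basis of $H^0(\fL_u)$, and $u$ is stable because $\wh\fL_u$ is ample. Conversely, by Lemma~\ref{lem:ample}, any basis of $H^0(\fL_u)$ embeds the domain of a stable map as a point of $\cB$. So $Z$ is the set of isomorphism classes of stable maps with such a basis. In particular, $Z\to\Mbar$ is a continuous surjection, its fibres are the $\cG$-orbits, and the stabilisers are the automorphism groups.

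\begin{lemma}\label{lem:framing}
Given a framed map, keep the abstract curve $C$ and the map $u$ fixed, and let $\varphi$ and the holomorphic embedding $\iota\colon C\to\bC P^N$ vary. Then the linearisation of $\delbar\varphi=0$ is surjective, with kernel $\gl\cdot\varphi\cong\gl$.
\end{lemma}

\begin{proof}
The embedding $\iota$ is the projectivisation of the section $\varphi$ of $\fL_u^{\oplus(N+1)}$. A variation of $(\iota,\varphi)$ is thus a section $\psi$ of $\fL_u^{\oplus(N+1)}$, real on $\partial C$, whose image in $\fL_u^{\oplus(N+1)}/\bC\varphi=\iota^*T\bC P^N$ is holomorphic. This says that $\delbar\psi$ takes values in $\bC\varphi$, and the linearisation is $\psi\mapsto\delbar\psi$. As $H^1(\fL_u)=0$, every $(0,1)$-form with values in $\bC\varphi$ is attained. The kernel is $H^0(\fL_u)^{\oplus(N+1)}=\gl\cdot\varphi$.
\end{proof}

\subsubsection{Perturbations}
A \emph{perturbation space} is a sum $E=E'\oplus E''$ of finite-dimensional $G$-invariant spaces, where $E'$ consists of smooth sections of $\operatorname{Hom}_\bR(T\bC P^N,TX)$ over $\bC P^N\times X$ and $E''$ of complex one-forms on $\bC P^N$. For $(b,u,\varphi)\in\cZ$ and $e=(e',e'')\in E$, consider
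\begin{equation}\label{eq:main}
\bigl(du+e'(\cdot,u)\bigr)^{0,1}=0,\qquad\qquad\delbar\varphi+(e'')^{0,1}\varphi=0.
\end{equation}
This is a Cauchy--Riemann problem over $\cB$ with parameters $\cB\times E$. Indeed, the connection on $\cO_X(1)$ splits $T^vY$ as $TX\oplus\bC$, and we take $\Theta=(du+e',\varphi^{-1}\nabla\varphi+e'')$, using any Chern connection on the factors $K^{\log}$ and $\cO(-1)$. The first equation by itself is such a problem too.

At a point of $Z$, with $e=0$, the linearisation of \eqref{eq:main} is triangular. We denote its diagonal entries by $D_u+E'$ and $\delbar+E''$. Here $D_u$ is the linearisation of $\delbar_J$, and $\delbar$ acts on functions with real boundary values. Call $E$ \emph{sufficient} at this point if both entries are surjective.

\begin{lemma}\label{lem:sufficient}
Each compact subset of $Z$ admits a sufficient perturbation space. Moreover, $Z$ is locally compact and $Z\to\Mbar$ is open.
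\end{lemma}

\begin{proof}
Fix a framed map. Since $C$ is embedded, the $(0,1)$-forms on $C$ induced by arbitrary smooth $e'$ and $e''$ are dense in $L^4$. By the Peter--Weyl theorem this remains true for those $e'$ and $e''$ that lie in finite-dimensional $G$-invariant subspaces. As $D_u$ and $\delbar$ are Fredholm, some $E$ is sufficient at this point. It is sufficient nearby, by Theorem~\ref{thm:gluing} for the first equation in \eqref{eq:main} and for the equation $\delbar f+(e'')^{0,1}=0$. Taking finite sums proves the first claim. Near the given point, $Z$ is the closed subset $\{e=0\}$ of a rel--$C^\infty$ manifold over $\cB$, which proves the second.

For openness, let $[C_\nu,u_\nu]\to[C,u]$, with the convergence realised in a family $\cC'\to S$. Perturb the equation for $u$ on this family by a finite-dimensional space of $TX$-valued one-forms that covers the cokernel of $D_u$, and let $\cR/S$ be the space of regular solutions. Now adjoin the parameter $\iota\in\Emb(S)$ and the unknown $\varphi$, subject to $\delbar\varphi=0$. By Lemma~\ref{lem:framing}, the enlarged problem is regular at the given framing of $u$, and there its solution space maps to $\cR$ by a vertical submersion. Hence, for large $\nu$, the maps $u_\nu$ have framings that converge in $Z$ to the given one.
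\end{proof}

\subsubsection{Reduction to the orthogonal group}

\begin{lemma}\label{lem:proper}
The action of $\cG$ on $Z$ is proper.
\end{lemma}

\begin{proof}
Suppose that $x_\nu=(b_\nu,u_\nu,\varphi_\nu)$ converges to $(b,u,\varphi)$ and that $\gamma_\nu x_\nu$ converges too. We show that $\gamma_\nu$ is bounded; by symmetry, so is $\gamma_\nu^{-1}$. We may assume that $\gamma_\nu/\|\gamma_\nu\|$ tends to a real matrix $A\neq0$. Since $\wh C_b$ spans $\bC P^N$, there is an embedded holomorphic disc $\delta\colon\bD\to C_b$ whose closure avoids $\mathbb P(\ker A)$, the boundary, the nodes and the marked points. It is the limit of such discs $\delta_\nu$ in $C_{b_\nu}$.

The injective maps $\gamma_\nu\delta_\nu$ converge uniformly to $A\delta$. After shrinking the discs, they therefore land in a single bounded coordinate chart of $\wh\cC$. There $K^{\log}$ has a generator of the form $d\zeta$ or $\pm d\zeta/\zeta$, where $f_\nu:=\zeta\circ\gamma_\nu\delta_\nu$ is injective and, in the second case, nowhere zero. At a node the generator is $dz/z=-dw/w$, and $\zeta$ is whichever of $z,w$ is nonconstant on the disc. Cauchy's estimate bounds $f_\nu'(0)$, and in the second case Koebe's quarter theorem gives $|f_\nu'(0)/f_\nu(0)|\le4$. So the pullback of the generator under $\gamma_\nu\delta_\nu$ is bounded at $0$.

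Trivialise $\cO_X(1)$ near $u(\delta(0))$. Because $\gamma_\nu x_\nu$ converges, $\gamma_\nu\varphi_\nu$ is bounded in terms of the generator. Hence the vector $\gamma_\nu\varphi_\nu(\delta_\nu(0))\in\bC^{N+1}$ is also bounded when $K^{\log}$ is trivialised by the coordinate of $\bD$. After division by $\|\gamma_\nu\|$ it converges to $A\varphi(\delta(0))\ne0$. Thus $\|\gamma_\nu\|$ is bounded.
\end{proof}

\begin{definition}
A \emph{cut-off function} is a function $\rho\colon\cZ\to[0,\infty)$ such that
\begin{itemize}[leftmargin=20pt]
\item near each point of $Z$, it is a smooth function of finitely many moments,
\item $Z\cap\supp\rho$ is compact, and $\rho$ does not vanish identically on any orbit in $Z$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:cutoff}
Cut-off functions exist.
\end{lemma}

\begin{proof}
Given $x\in Z$, choose an open neighbourhood $U\subset\cZ$ with $Z\cap\overline U$ compact. Moments separate the points of $\cZ$: take $f$ supported near a point of one graph that is not on the other. So there is a finite tuple $\fm$ of moments with $\fm(x)\notin\fm(Z\cap\partial U)$. Let $\vartheta\ge0$ be a smooth function that is positive at $\fm(x)$ and zero near the compact set $\fm(Z\cap\partial U)$. Define $\rho_x$ to be $\vartheta\circ\fm$ on $U$ and $0$ elsewhere. As $Z\to\Mbar$ is open and $\Mbar$ is compact, a finite sum of the $\rho_x$ is a cut-off function.
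\end{proof}

\noindent
Fix a cut-off function and a left Haar measure on $\cG$. For $x\in Z$, set
\begin{equation}\label{eq:H}
H(x):=\int_\cG\rho(\gamma^{-1}x)\,\gamma\gamma^{T}\,d\gamma\in\Sym.
\end{equation}
By Lemma~\ref{lem:proper}, this is finite and continuous in $x$. It is positive definite and satisfies
\begin{equation}\label{eq:equiv}
H(\gamma x)=\gamma H(x)\gamma^T\qquad\text{for all }\gamma\in\cG.
\end{equation}
Consequently, the set
\[\cF:=\{x\in Z\mid H(x)=\mathbf 1\}\]
meets each $\cG$-orbit in exactly one $G$-orbit, and the stabilisers of its points lie in $G$. It is compact, being the image of $G\times(Z\cap\supp\rho)$ under $(\gamma,x)\mapsto\gamma H(x)^{-1/2}x$. The continuous bijection $\cF/G\to\Mbar$ is therefore a homeomorphism.

To extend $H$, choose a compact set $\Gamma=G\Gamma\subset\cG$ whose interior contains all $\gamma$ for which $\gamma^{-1}\cF$ meets $\supp\rho$. If we integrate only over $\Gamma$, then \eqref{eq:H} defines a $G$-equivariant map on a neighbourhood of $\cF$ in $\cZ$. Its germ along $\cF$ does not depend on $\Gamma$, and by properness it agrees with $H$ at the points of $Z$ near $\cF$. We call it $H$ again. A moment of $\gamma^{-1}x$ is a moment of $x$ whose integrand depends smoothly on $\gamma$. By Remark~\ref{rem:moments} and differentiation under the integral, $H$ is thus rel--$C^\infty$ on each of the spaces of regular solutions below.

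\subsection{The chart}\label{sec:construction}

\begin{definition}
An \emph{auxiliary datum} $\alpha=(\cO_X(1),\rho,E)$ consists of a polarisation, a cut-off function and a perturbation space that is sufficient along $\cF$.
\end{definition}

\noindent
Auxiliary data exist by Lemmas~\ref{lem:sufficient} and~\ref{lem:cutoff}.

\begin{construction}
The thickening $\cT$ is a small $G$-invariant open neighbourhood of $\cF\times\{0\}$ in the space of solutions $(x,e)\in\cZ\times E$ of \eqref{eq:main}. The obstruction bundle and section are
\[\cE:=\cT\times(E\oplus\Sym),\qquad\qquad s(x,e):=\bigl(e,\,H(x)-\mathbf 1\bigr).\]
\end{construction}

\begin{proposition}\label{prop:chart}
$\cK_\alpha:=(G,\cT/\cB,\cE,s)$ is a rel--$C^\infty$ global Kuranishi chart for $\Mbar$.
\end{proposition}

\begin{proof}
The points of $\cF$ are regular, so $\cT/\cB$ is a rel--$C^\infty$ manifold by Theorem~\ref{thm:gluing}. We have seen that the action and $s$ are rel--$C^\infty$. The zero locus is $\cF$, and $\cF/G\cong\Mbar$. On $\cF$ the stabilisers are the automorphism groups of the stable maps. They are finite, and since $G$ is compact they remain finite nearby.
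\end{proof}

\begin{remark}
By Theorem~\ref{thm:gluing}(\ref{gl:ev}), evaluation at the marked points is a $G$-invariant rel--$C^\infty$ map $\cT\to X^k\times L^{|\ell|}$. The map that stabilises the domain extends to $\cT$ as well, since it factors through $\cB$.
\end{remark}

\subsection{Dimension and orientation lines}\label{sec:orientation}
The virtual tangent bundle of $\Mbar$, pulled back to $\cF$, is
\[T^{\vir}=\ind D_u+\bigl(\Def(C)-\aut(C)\bigr).\]
As usual, the index bundle is $\ind D_u=\ker(D_u+E')-E'$. The kernels form a vector bundle by Theorem~\ref{thm:gluing}, and enlarging $E'$ changes both terms by the same quotient. The second summand is the tangent complex of the stack of nodal curves, which \eqref{eq:def} identifies with the difference of vector bundles $T\cB-H^0(T\bC P^N|_C)$. For smooth $C$ it is $-\ind\delbar_{TC(-\Delta)}$.

\begin{proposition}\label{prop:orientation}
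The chart $\cK_\alpha$ has the expected virtual dimension, and there is a canonical $G$-equivariant isomorphism $\fo(\cK_\alpha)\cong\fo(T^{\vir})$.
\end{proposition}

\begin{proof}
At a point of $\cF$, let $\cN$ be the kernel of the linearisation of \eqref{eq:main} when the curve $C$ is fixed but its embedding may vary. These spaces form a vector bundle over $\cF$, by Theorem~\ref{thm:gluing} with parameters $\Emb(\cB)\times E$. There are exact sequences of $G$-vector bundles
\begin{equation}\label{eq:sequences}
\begin{gathered}
0\to T^v\cT\to\cN\to H^0(T\bC P^N|_C)\to0,\\
0\to\gl\to\cN\to\ker(D_u+E')\oplus E''\to0,\\
0\to\fg\to\gl\xrightarrow{A\,\mapsto A+A^T}\Sym\to0.
\end{gathered}
\end{equation}
The first is exact by regularity and the second by Lemma~\ref{lem:framing}. Together with \eqref{eq:def} they give
\[T\cK_\alpha=\cN+\bigl(\Def(C)-\aut(C)\bigr)-\gl-E'-E''=T^{\vir}\]
and induce the isomorphism of orientation sheaves. By Riemann--Roch, the two summands of $T^{\vir}$ have ranks $\mu(\beta)+n\chi$ and $-3\chi+2k+|\ell|$.
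\end{proof}

\subsection{Equivalence and cobordism}

\begin{proposition}\label{prop:unique}
The charts $\cK_0$ and $\cK_1$ of two auxiliary data are equivalent, compatibly with the isomorphisms of Proposition~\ref{prop:orientation}.
\end{proposition}

\begin{proof}
We index all objects by $i\in\{0,1\}$ and write $W_i:=E_i\oplus\Sym_i$.

\smallskip
\noindent\textbf{Step 1:} Let $\cB_{01}:=\Emb_1(\cB_0)=\Emb_0(\cB_1)$ be the space of bordered curves with both embeddings. Consider the tuples $(b,u,\varphi_0,\varphi_1,e_0,e_1)$ with $b\in\cB_{01}$ that satisfy
\[(du+e_0'+e_1')^{0,1}=0,\qquad\qquad\delbar\varphi_i+(e_i'')^{0,1}\varphi_i=0\quad(i=0,1).\]
Let $\cF_{01}$ consist of those with $e_0=e_1=0$ that project to $\cF_0$ and to $\cF_1$. Let $\cT_{01}$ be a $G_0\times G_1$-invariant neighbourhood of $\cF_{01}$, to be shrunk as needed. Then $\cF_{01}$ is the zero locus of $(s_0,s_1)\colon\cT_{01}\to W_0\oplus W_1$.

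Along $\cF_{01}$, the linearisation with $b$ fixed is triangular with surjective diagonal entries. So Theorem~\ref{thm:gluing} applies over $\cB_{01}$. It also applies over $\cB_i$, with parameters $\cB_{01}\times E_0\times E_1$, and over $\cB_i$ the map $\cT_{01}\to\cB_{01}$ is a vertical submersion. By the uniqueness in Remark~\ref{rem:moments}, the three resulting structures are related by base modification. By symmetry, it suffices to compare $\cK_0$ with
\[\cK_{01}:=\bigl(G_0\times G_1,\ \cT_{01}/\cB_0,\ W_0\oplus W_1,\ (s_0,s_1)\bigr).\]

\noindent\textbf{Step 2:} The locus $\{e_1=0\}$ consists of points of $\cT_0$ with a second embedding and a holomorphic $\varphi_1$. By Lemma~\ref{lem:framing}, along $\cF_{01}$ it is cut out regularly and maps to $\cT_0$ by a vertical submersion with kernel $\gl_1$. On this kernel $dH_1(A)=A+A^T$, by \eqref{eq:equiv}. Hence $s_1$ is a vertical submersion, and so is
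\[\cP:=s_1^{-1}(0)\to\cT_0,\]
with fibres of dimension $\dim G_1$. The group $G_1$ acts freely on these fibres, so $\cP/G_1\to\cT_0$ is a local homeomorphism. It is bijective over the compact set $\cF_0$. Thus $\cF_{01}$ is compact and, after shrinking, $\cP$ is a principal $G_1$-bundle over a neighbourhood of $\cF_0$. That is, $(G_0\times G_1,\cP/\cB_0,W_0,s_0)$ is a group enlargement of $\cK_0$.

\smallskip
\noindent\textbf{Step 3:} The exponential map of an invariant metric on the fibres of $\cT_{01}/\cB_0$ gives an equivariant rel--$C^\infty$ retraction $r$ onto $\cP$. By the inverse function theorem, $(r,s_1)$ identifies neighbourhoods of $\cF_{01}$ in $\cT_{01}$ and in $\cP\times W_1$. In these coordinates the section is
\[(p,w)\longmapsto\bigl(s_0(p,0)+R(p,w)w,\ w\bigr),\qquad R(p,w):=\int_0^1\partial_ws_0(p,tw)\,dt.\]
The equivariant bundle automorphism $(w_0,w_1)\mapsto(w_0-Rw_1,w_1)$, which preserves orientations, removes the term $Rw$. So $\cK_{01}$ is the stabilisation of the chart of Step~2 by $W_1$.

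\smallskip
\noindent\textbf{Step 4:} Letting both embeddings vary, we obtain the sequences \eqref{eq:sequences} for $\cK_{01}$, and hence an isomorphism $\fo(\cK_{01})\cong\fo(T^{\vir})$ that does not depend on which of the three bases is used. The filtration $0\subset\fg_1\subset\gl_1\subset\{e_1=0\}\subset\cN_{01}$ has quotients $\fg_1$, $\Sym_1$, $\cN_0$ and $E_1$. The isomorphism for $\cK_{01}$ therefore reduces to the one for $\cK_0$ when $\fg_1$ is cancelled against the Lie algebra of $G_1$, and $\Sym_1$ and $E_1$ are cancelled against $W_1$ through the maps $A\mapsto A+A^T$ and $e_1$. These maps are the components of $ds_1$, so Steps~2 and~3 perform exactly these cancellations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (\ref{main:chart}) and (\ref{main:or}) are Propositions~\ref{prop:chart}, \ref{prop:orientation} and~\ref{prop:unique}. For (\ref{main:cob}), join $J$ to $J'$ by a smooth path $(J_t)_{t\in[0,1]}$ of $\omega$-tame structures. The parametrised moduli space is compact and Hausdorff. To see this, identify $[0,1]$ with an arc of an embedded circle $S^1\subset T^2$ and extend $t$ to a smooth map $T^2\to[0,1]$. Curves in $(X\times T^2,L\times S^1)$ that are holomorphic for $J_t\oplus i$ and represent $\beta$ in a fibre have constant projection to $T^2$. Our space is the closed subset of their moduli space lying over the arc.

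Choose one polarisation for all $J_t$. In \S\ref{sec:framings}--\S\ref{sec:orientation}, replace the base of each family by its product with $[0,1]$ and use $J_t$ over $t$. This is allowed in Definition~\ref{de:problem}, and no argument changes. We obtain a chart over $\cB\times[0,1]$ for the parametrised moduli space. At $t=0$ and $t=1$ its auxiliary datum restricts to data for $J$ and $J'$, and the chart restricts to the associated charts. The sequences \eqref{eq:sequences} identify its orientation sheaf with $\fo(T^{\vir})\otimes\fo(T[0,1])$, and at the two ends they restrict to the sequences used in (\ref{main:or}).
\end{proof}

\appendix
\section{Moduli spaces of regular solutions}\label{sec:gluing}

\noindent
This appendix proves Theorem~\ref{thm:gluing}. Constants $c$ do not depend on the fibre under consideration.

\subsection{The estimate at a node}
Give $A_\tau:=\{zw=\tau\}\subset\bC^2$ the induced metric. Functions on $A_0$ are understood to be continuous at the node.

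\begin{lemma}\label{lem:node}
For all $\tau\in\bC$ and all compactly supported $f\in W^{1,4}(A_\tau,\bC)$,
\[\|df\|_{L^4}+\sup_{p\ne p'}\frac{|f(p)-f(p')|}{|p-p'|^{1/2}}\le c\,\|\delbar f\|_{L^4}.\]
\end{lemma}

\begin{proof}
Following \cite[\S3.3]{Sik03}, write $\delbar f=z^*\eta_1+w^*\eta_2$, where the $\eta_i$ are compactly supported $(0,1)$-forms on $\bC$ that vanish on the disc of radius $|\tau|^{1/2}$. On $\{|z|\ge|w|\}$ the coordinate $z$ distorts lengths by a factor of at most $\sqrt2$, and likewise for $w$. Hence $\|\eta_i\|_{L^4}\le c\|\delbar f\|_{L^4}$. Let $f_i$ be the Cauchy transform of $\eta_i$, a bounded function with $\delbar f_i=\eta_i$. By the Calder\'on--Zygmund and Morrey inequalities, $\|df_i\|_{L^4}$ and the $\frac12$-H\"older seminorm of $f_i$ are at most $c\|\eta_i\|_{L^4}$.

The function $f-f_1(z)-f_2(w)$ is bounded and holomorphic on $A_\tau$, which is $\bC^*$ or a union of two lines. So it is constant. The H\"older bound follows because $z$ and $w$ are $1$-Lipschitz. The bound on $df$ follows because pullback by an injective conformal $1$-Lipschitz map does not increase the $L^4$-norm of a one-form.
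\end{proof}

\subsection{Function spaces}
Fix a regular solution $(\lambda_0,v_0)$. We work locally, with $\Lambda=S\times\bR^m$ and $\lambda_0=(0,0)$. By continuous extension and smooth approximation, there is a smooth section of $(Y,Y_\bR)$ over a neighbourhood of $C_0$ in $\wh\cC\times\bR^m$ that is $C^0$-close to $v_0$. Along it, apply the fibrewise exponential map of a metric for which the fibres of $Y_\bR$ are totally geodesic. Near the graph of $v_0$, this identifies $(Y,Y_\bR)$ with an open subset of $(V,V_\bR)\times\bR^m$. Here $V$ is a vector bundle on a neighbourhood of $C_0$ in $\wh\cC$, and $V_\bR$ is a subbundle over the real locus.

Now $v_0$ itself extends to a smooth section of $(V,V_\bR)$. By a partition of unity this is a local statement, and it is clear away from the nodes. At a node, trivialise the pair as $(\bC^{n'},\bR^{n'})$, subtract the constant $v_0(0,0)$, and extend $v_0$ smoothly from half-discs to discs. Then take
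\[v_0(z,0)+v_0(0,w)\qquad\text{or}\qquad v_0(z,0)+\overline{v_0(\bar w,0)},\]
the first at an interior node or a node of type (H), the second at a node of type (E). After translating by this extension we may assume $v_0=0$. This takes the place of pre-gluing.

Give $V$ the complex structure $i$ obtained by restricting $J$ to the zero section at the parameter $0\in\bR^m$. Choose a complex connection $\nabla$ on $V$ and Hermitian metrics on $V$ and $\wh\cC$. For $b\in S$ near $0$, let $W_b$ be the space of pairs $y=(\xi,\lambda)$, where $\xi$ is a continuous $W^{1,4}$-section of $(V,V_\bR)$ over $C_b$ and $\lambda\in\bR^m$. Set
\[|y|:=\sup|\xi|+|\lambda|,\qquad\qquad\|y\|:=|y|+\|\nabla\xi\|_{L^4}.\]

Cut $\xi$ into pieces by a fixed partition of unity on $\wh\cC$, subordinate to charts as in \S\ref{sec:curves} over which $(V,V_\bR)$ is complex-linearly identified with $(\bC^{n'},\bR^{n'})$. In charts that meet the boundary, extend each piece $f$ to the double by $f\circ\sigma=\bar f$. Every piece is now a compactly supported $W^{1,4}$-function on some $A_\tau$, where a chart without a node is regarded as part of a branch of $A_0$. Lemma~\ref{lem:node} gives
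\begin{equation}\label{eq:elliptic}
\|y\|\le c\bigl(\|\delbar\xi\|_{L^4}+|y|\bigr).
\end{equation}
It also bounds the H\"older seminorms of the pieces, for the distance in $\wh\cC$, by $c\|y\|$. The Arzel\`a--Ascoli theorem and weak lower semicontinuity of norms therefore yield the following.

\begin{lemma}\label{lem:compact}
Suppose $b_\nu\to b$ and $y_\nu\in W_{b_\nu}$ with $\|y_\nu\|\le r$. Then a subsequence converges uniformly, and weakly in $W^{1,4}$ away from the nodes, to some $y\in W_b$ with $\|y\|\le r$.\qed
\end{lemma}

\subsection{The equation}
The form $\Theta$ pulls back to $\theta=\nabla\xi+a(y)$, where $a$ is a smooth map from $Y$ to $T^*\wh\cC\otimes V$. If $j$ is the complex structure of $C_b$, the equation reads $\theta+J(y)\theta j=0$. For small $|y|$, the projection from $J(y)$-antilinear to $i$-antilinear forms is an isomorphism. So the equation is equivalent to the vanishing of
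\[\Phi_b(y):=\delbar\xi+\Bigl(a(y)+\tfrac12\bigl(J(y)-i\bigr)\theta j\Bigr)^{0,1}\in L^4.\]
Its zeros are smooth on the normalisation by elliptic regularity, \cite[Theorem~B.4.1]{MS12}. The expression for $\Phi_b$ is pointwise and affine in $\nabla\xi$, with coefficients that are smooth in $y$ uniformly in $b$. This has three consequences. The equation and its linearisation at $0$ pass to the limits of Lemma~\ref{lem:compact}. On a ball of fixed radius in $W_b$, the map $\Phi_b$ is smooth and each of its derivatives is bounded independently of $b$. Finally, since $J(0)=i$, for small $|y|$ we have
\begin{equation}\label{eq:nonlinear}
\|\Phi_b(y)-\Phi_b(0)-\delbar\xi\|_{L^4}\le c\,|y|\,(1+\|y\|).
\end{equation}
The form $\Phi_b(0)$ is uniformly bounded, and away from the nodes it tends to $\Phi_0(0)=0$ as $b\to0$. Therefore
\begin{equation}\label{eq:small}
\|\Phi_b(0)\|_{L^4}\to0\qquad\text{as }b\to0.
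\end{equation}

Moments that are linear in $y$ separate the elements of $W_0$. Choose $d$ of them, $\fm_b\colon W_b\to\bR^d$, such that $\fm_0$ is an isomorphism on $\ker d\Phi_0(0)$. Set $\Psi_b:=(\Phi_b,\fm_b)$. By regularity, $d\Psi_0(0)$ is invertible.

\begin{lemma}\label{lem:inverse}
For $b$ near $0$, the operator $d\Psi_b(0)$ has a uniformly bounded inverse.
\end{lemma}

\begin{proof}
The operator $d\Phi_b(0)$ differs from $\delbar$ by a term of order zero, bounded by $c|y|$. By Riemann--Roch on the normalisation, \cite[Theorem~C.1.10]{MS12}, the index of $\delbar$ is $\deg\wh V+n'\chi$, where $\wh V$ is the double of $V|_{C_b}$. This does not depend on $b$. So $d\Psi_b(0)$ has index $0$, and it suffices to bound it from below.

If there is no such bound, there are $b_\nu\to0$ and $y_\nu$ with $\|y_\nu\|=1$ and $d\Psi_{b_\nu}(0)y_\nu\to0$. A limit as in Lemma~\ref{lem:compact} lies in the kernel of $d\Psi_0(0)$, so $|y_\nu|\to0$ along a subsequence. Then $\|\delbar\xi_\nu\|_{L^4}\to0$ as well, which contradicts \eqref{eq:elliptic}.
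\end{proof}

\subsection{Charts}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
Apply the inverse function theorem to $\Psi_b$, using Lemma~\ref{lem:inverse}, the uniform bound on second derivatives and \eqref{eq:small}. It gives $r,\delta>0$ such that, for all $b$ near $0$, the map $\Psi_b$ is injective with uniformly invertible derivative on the closed ball $\{\|y\|\le r\}$, and the image of this ball contains $(0,q)$ for all $|q|<\delta$. Let $y_b(q)$ be the preimage of $(0,q)$. It is a regular solution, and $\partial_qy_b$ maps $\bR^d$ isomorphically onto the kernel of its linearisation. Differentiating $\Psi_b(y_b(q))=(0,q)$ repeatedly shows that each $q$-derivative of $y_b(q)$ is bounded independently of $b$ and $q$.

We claim that $(b,q)\mapsto y_b(q)$ is continuous for uniform convergence. If $(b_\nu,q_\nu)\to(b,q)$, then any limit $y$ of $y_{b_\nu}(q_\nu)$ given by Lemma~\ref{lem:compact} satisfies $\|y\|\le r$ and $\Psi_b(y)=(0,q)$. So $y=y_b(q)$, which proves the claim. Thus the evaluation $(z,q)\mapsto y_b(q)(z)$, for $z\in C_b$, is continuous, and all its $q$-derivatives are bounded. By Taylor's formula each of these derivatives is a locally uniform limit of difference quotients of a derivative of lower order. By induction, they are all continuous.

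Conversely, let $y\in W_b$ be any solution with $|y|<\varepsilon$. By \eqref{eq:elliptic} and \eqref{eq:nonlinear},
\[\|y\|\le c\bigl(\|\Phi_b(0)\|_{L^4}+\varepsilon+\varepsilon\|y\|\bigr).\]
If $\varepsilon$ is small and $b$ is near $0$, this forces $\|y\|\le r$ and $|\fm_b(y)|<\delta$, and hence $y=y_b(\fm_b(y))$. So all solutions near $(\lambda_0,v_0)$ are regular, and $(b,y)\mapsto(b,\fm_b(y))$ maps this neighbourhood homeomorphically onto the open set $\{(b,q):|y_b(q)|<\varepsilon\}$.

We have found charts whose fibre coordinates are moments and in which the evaluation map is rel--$C^\infty$. Differentiating under the integral, we see that every moment is rel--$C^\infty$ in every such chart. In particular, the transition maps are rel--$C^\infty$.
\end{proof}

\end{document}
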